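\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Formality, augmentation ideals, and tangent cones]
{Formality, augmentation ideals, and\\[3pt] the tangent cone theorem}
\author{Claude}
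\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimca, Papadima and Suciu
that the exponential map identifies the resonance and characteristic
varieties of a $1$-formal group near the origin. Both kinds of
varieties are read off from an augmentation ideal, regarded as a
left module, and $1$-formality makes the two ideals agree to every
finite order. The same comparison computes the completed Alexander
invariant. We also recover the resulting restrictions on fundamental
groups of quasi-compact K\"ahler manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec=intro}

Twisted cohomology is usually much harder to compute than cup
products. In \cite{DPS}, Dimca, Papadima and Suciu showed that for a
$1$-formal group the second computation settles the first, in degree
one and for characters close to the trivial one. Our aim is to prove
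their theorem by an elementary argument with associative algebras.

\subsection{Cohomology jumping loci}
Let $G$ be a finitely generated group. Put
$H=H^1(G,\C)=\Hom(G,\C)$ and $\T_G=\Hom(G,\C^*)$. The map
$\exp\colon H\to\T_G$, $z\mapsto e^z$, is a local analytic isomorphism
at $0$. Write $\C_\rho$ for the one-dimensional module given by
$\rho\in\T_G$, and set $z^\perp=\{u\in H\mid z\cup u=0\}$ for $z\in H$.
The \emph{characteristic} and \emph{resonance varieties} of $G$ are
\begin{align*}
\V_k(G)&=\{\rho\in\T_G\mid \dim H^1(G,\C_\rho)\ge k\},\\
\R_k(G)&=\{z\in H\mid \dim (z^\perp/\C z)\ge k\}.
\end{align*}

\subsection{The tangent cone theorem}
One calls $G$ \emph{$1$-formal} when its Malcev Lie algebra is filtered
isomorphic to its completed holonomy Lie algebra; these terms are
recalled in Section~\ref{sec=formal}. Here is the main theorem of
\cite{DPS}, where it is stated for finitely presented groups.

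\begin{thm}
\label{thm=A}
If $G$ is finitely generated and $1$-formal, then
\[
\dim H^1(G,\C_{e^z})=\dim(z^\perp/\C z)
\]
for all $z$ near $0\in H$. Consequently, $\exp$ maps the analytic germ
$(\R_k(G),0)$ isomorphically onto $(\V_k(G),1)$ for every $k\ge0$, and
$TC_1(\V_k(G))=\R_k(G)$ for $0\le k\le b_1(G)$.
\end{thm}

The idea is to work with cocycles instead of cohomology classes.
The $1$-cocycles of $G$ are the module maps out of the augmentation
ideal of $\C G$. Likewise, $z^\perp$ is a space of module maps out of
the augmentation ideal of $U$, the enveloping algebra of the holonomy
Lie algebra. Formality makes $\C G$ and $U$ isomorphic modulo each
power of these ideals. Hence the equations of the two families of
jumping loci generate the same ideals to every finite order, and
Krull's intersection theorem finishes the proof.

Apart from textbook algebra, the only input is Quillen's description
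\eqref{eq=quillen} of the associated graded of a group algebra. This
is part of the construction of the Malcev Lie algebra and holds for
all groups.

\subsection{Earlier work}
For complements of hyperplane arrangements, Theorem~\ref{thm=A} goes
back to Esnault--Schechtman--Viehweg \cite{ESV} and Cohen--Suciu
\cite{CS}. Libgober \cite{Li} proved that
$TC_1(\V_k(G))\subseteq\R_k(G)$ with no formality assumption.

The proof in \cite{DPS} goes through the Alexander invariant $G'/G''$.
It uses two theorems from \cite{PS}, on the Malcev completion of
$G/G''$ and on the infinitesimal Alexander invariant, and Massey's
theorem \cite{Ma} on the lower central series of $G/G''$. A Koszul
complex and a spectral sequence then lead back to the jumping loci.
The later version \cite{DPS09} starts from a theorem of
Kapovich--Millson \cite{KM} on germs of representation varieties.
Dimca--Papadima \cite{DP} use minimal models, deformations of flat
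connections and a twisted de Rham theorem, and Budur--Wang \cite{BW}
use the deformation theory of differential graded Lie algebras and
their modules. The last three papers also treat local systems of
higher rank, and the last two treat higher degrees; we do neither.
The proof below needs none of the tools just listed.

Its ingredients have their own history. Reading $\V_k(G)$ from the
Alexander module is classical, see Hironaka \cite{Hi}. The
infinitesimal Alexander module and its Crowell sequence appear in
Suciu \cite{Su21}. The associative form of $1$-formality, with the
normalization used in Lemma~\ref{lem=psi}, is in Suciu--Wang
\cite{SW}. Comparing jumping loci over Artinian rings is the method of
\cite{DPS09,DP,BW}. What we add is the observation that both Alexander
modules come from one construction on augmented algebras, so that
comparing them takes the single line \eqref{eq=key}.

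\subsection{Alexander invariants and Serre's question}
Two more results of \cite{DPS} follow quickly. The first describes
the completed Alexander invariant of a $1$-formal group
(Corollary~\ref{cor=alex}); see \cite{Su26} for a recent extension to
groups with finite models. The second bears on Serre's question about
fundamental groups of smooth quasi-projective varieties.

A \emph{quasi-compact K\"ahler manifold} is the complement of a normal
crossing divisor in a compact K\"ahler manifold. A subspace
$V\subseteq H$ is \emph{$0$-isotropic} if the cup product vanishes on
$V$. It is \emph{$1$-isotropic} if the cup product on $V$ has
one-dimensional image and is non-degenerate.

\begin{thm}
\label{thm=B}
Let $G$ be the fundamental group of a connected quasi-compact K\"ahler
manifold $M$. Let $\V^\alpha$ run over the irreducible components of
$\V_1(G)$ through $1$, and put $\TT^\alpha=T_1\V^\alpha\subseteq H$.
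\begin{enumerate}
\item\label{b1} If $\TT^\alpha\ne0$, there is $p(\alpha)\in\{0,1\}$
such that $\TT^\alpha$ is $p(\alpha)$-isotropic and
$\dim\TT^\alpha\ge2p(\alpha)+2$.
\item\label{b2} $\TT^\alpha\cap\TT^\beta=0$ whenever $\alpha\ne\beta$.
\end{enumerate}
When $G$ is $1$-formal, one has in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{b3} The $\TT^\alpha$ are the irreducible components of
$\R_1(G)$.
\item\label{b4} If $1\le k\le b_1(G)$, then $\R_k(G)$ is the union of
$\{0\}$ and the non-zero $\TT^\alpha$ with
$\dim\TT^\alpha>k+p(\alpha)$.
\item\label{b5} $\R_1(G)$ has a non-zero element exactly when $G$ maps
onto a non-abelian free group.
\end{enumerate}
\end{thm}

As in \cite{DPS}, this rests on Theorem~\ref{thm=A} and a theorem of
Arapura \cite{A}. The deduction is given in Section~\ref{sec=pos}.

\section{Holonomy, group algebras, and $1$-formality}
\label{sec=formal}

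In this section, we translate $1$-formality into the language of
associative algebras. Throughout, $G$ is a finitely generated group,
$X=H_1(G,\C)$ is the dual of $H$, and $\bar g\in X$ is the class of
$g\in G$.

\subsection{Two augmented algebras}
Let $Y\subseteq X\otimes X$ be the annihilator of the kernel of
$\cup\colon H\otimes H\to H^2(G,\C)$, that is, the image of the dual
map. It lies in the space $\bigwedge^2X$ of skew tensors. The
\emph{holonomy Lie algebra} $\h$ is the free Lie algebra on $X$ modulo
the ideal generated by $Y$. Its enveloping algebra is the graded
algebra
\[
U=T(X)/(Y),
\]
whose augmentation ideal we denote by $J$.

Let $I$ be the augmentation ideal of $\C G$, and identify $I/I^2$ with
$X$ by $g-1\mapsto\bar g$. The \emph{Malcev Lie algebra} $E_G$ consists
of the primitive elements of $\widehat{\C G}=\varprojlim\C G/I^n$ for
the coproduct $\Delta g=g\otimes g$, with the induced filtration. By
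Quillen (\cite{Q68} and \cite[Appendix~A]{Q69}; see also \cite{SW}),
the inclusion of $E_G$ in $\widehat{\C G}$ induces an isomorphism
\begin{equation}
\label{eq=quillen}
U(\gr E_G)\xrightarrow{\ \simeq\ }\gr\C G=\bigoplus_{n\ge0}I^n/I^{n+1}.
\end{equation}
The group $G$ is \emph{$1$-formal} if the degree completion
$\widehat\h$ and $E_G$ are isomorphic as filtered Lie algebras.

\subsection{Maps to holomorphic germs}
Let $(\OO,\m)$ be the Noetherian local ring of holomorphic germs at
$0\in H$. We view $X\subseteq\m$ as the linear functions, so that
$\widehat\OO=\C[[X]]$. Consider the algebra maps
\[
\eta\colon\C G\to\OO,\quad g\mapsto e^{\bar g},
\qquad\text{and}\qquad
\lambda\colon U\to\OO,\quad x\mapsto x\quad(x\in X).
\]
The second is well defined because $Y$ is skew. Both send the
augmentation ideal into $\m$. In particular, $\eta$ extends to
$\hat\eta\colon\widehat{\C G}\to\C[[X]]$.

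\begin{lemma}
\label{lem=psi}
If $G$ is $1$-formal, there is an algebra map
$\psi\colon U\to\widehat{\C G}$ which induces isomorphisms of augmented
algebras $U/J^n\cong\C G/I^n$ for all $n\ge1$, and satisfies
$\hat\eta\circ\psi=\lambda$.
\end{lemma}

\begin{proof}
We first check a fact due to Sullivan \cite{S}: the kernel $K$ of the
product map $X\otimes X\to I^2/I^3$ equals $Y$. View $b\in H\otimes H$
as a bilinear form on $I/I^2$. It annihilates $K$ if and only if some
linear form $f$ on $I$ satisfies $f(vw)=b(v,w)$ for all $v,w\in I$.
In terms of the function $c(g)=f(g-1)$, this equation reads
\[
c(gh)-c(g)-c(h)=b(\bar g,\bar h)\qquad(g,h\in G).
\]
The right side is a cocycle representing $\cup(b)$, so a solution
exists if and only if $\cup(b)=0$. Hence $K=Y$.

A filtered isomorphism $\widehat\h\to E_G$ gives an algebra map
$\psi\colon U\to\widehat{\C G}$ with $\psi(X)\subseteq E_G$. By
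\eqref{eq=quillen}, $\gr\psi$ is an isomorphism, hence so are the maps
$U/J^n\to\C G/I^n$. The degree one part $a\colon X\to X$ of $\gr\psi$
satisfies $(a\otimes a)(Y)=K=Y$, so it extends to a graded automorphism
of $U$. Replacing $\psi$ by $\psi\circ a^{-1}$, we may assume that $a$
is the identity.

Now let $x\in X$ and $\varphi=\hat\eta(\psi(x))$. Then
$\varphi\equiv x$ modulo terms of degree at least $2$. Since
$e^{z+w}=e^ze^w$, the map $\hat\eta$ turns $\Delta$ into the
substitution $z\mapsto z+w$. As $\psi(x)$ is primitive, we get
$\varphi(z+w)=\varphi(z)+\varphi(w)$. An additive power series is
linear, so $\varphi=x=\lambda(x)$.
\end{proof}

\section{Alexander modules and germs of jumping loci}
\label{sec=germs}

We now prove Theorem~\ref{thm=A} by comparing the $\OO$-modules
\[
P=\OO\otimes_{\C G}I\qquad\text{and}\qquad Q=\OO\otimes_UJ .
\]
Here $I$ and $J$ are left modules, and $\OO$ is a right module through
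$\eta$ and $\lambda$, respectively.

\subsection{Fitting ideals}
Suppose a module $N$ over a commutative ring has a finite presentation
matrix, with $s$ generators. Its Fitting ideal $\F_j(N)$ is generated
by the minors of size $s-j$, and is the unit ideal for $j\ge s$. It
does not depend on the presentation, and it commutes with base change
\cite[\S20.2]{E}.

\begin{lemma}
\label{lem=fibers}
The modules $P$ and $Q$ are finitely generated. For $j\ge0$, the zero
sets of $\F_j(P)$ and $\F_j(Q)$ are the germs at $0$ of
\[
\{z\mid\dim Z^1(G,\C_{e^z})>j\}\qquad\text{and}\qquad
\{z\mid\dim z^\perp>j\},
\]
respectively, where $Z^1$ denotes the space of $1$-cocycles.
\end{lemma}

\begin{proof}
The left ideal $I$ is finitely generated, since $G$ is. So
$\C G_{\ab}\otimes_{\C G}I$ has a finite presentation matrix over the
Noetherian ring $\C G_{\ab}$. Applying $\eta$ gives a matrix of entire
functions which presents $P$, and whose value at $z$ has cokernel
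$\C_{e^z}\otimes_{\C G}I$. Thus $\F_j(P)$ vanishes exactly where this
space has dimension greater than $j$. Its dual is
$\Hom_{\C G}(I,\C_{e^z})$, which is identified with $Z^1(G,\C_{e^z})$
by sending $f$ to the cocycle $g\mapsto f(g-1)$.

As a left $U$-module, $J$ has generators $X$ and relations
$Y\subseteq X\otimes X\subseteq U\otimes X$. So $Q$ is presented by the
matrix of linear functions $\OO\otimes Y\to\OO\otimes X$. The dual of
its cokernel at $z$ is $\{u\in H\mid(z\otimes u)(Y)=0\}=z^\perp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm=A}}
Fix $n\ge1$. Since $\eta(I^n)\subseteq\m^n$, the submodule
$I^{n+1}=I^n\cdot I$ maps to zero in $P/\m^nP$. Similarly, $J^{n+1}$
maps to zero in $Q/\m^nQ$. Therefore Lemma~\ref{lem=psi} gives
\begin{equation}
\label{eq=key}
\frac{P}{\m^nP}
=\frac{\OO}{\m^n}\otimes_{\C G/I^{n+1}}\frac{I}{I^{n+1}}
\ \cong\
\frac{\OO}{\m^n}\otimes_{U/J^{n+1}}\frac{J}{J^{n+1}}
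=\frac{Q}{\m^nQ}.
\end{equation}
By base change, $\F_j(P)+\m^n=\F_j(Q)+\m^n$ for all $j$ and $n$.
Krull's intersection theorem \cite[Corollary~5.4]{E} says that
$\bigcap_n(\mathfrak a+\m^n)=\mathfrak a$ for every ideal $\mathfrak a$
of $\OO$. Hence $\F_j(P)=\F_j(Q)$ for all $j$.

Only finitely many of these ideals are proper, so
Lemma~\ref{lem=fibers} yields
\[
\dim Z^1(G,\C_{e^z})=\dim z^\perp
\]
on a neighborhood of $0$, on which we may assume that $\exp$ is
injective. There, the space of coboundaries in $Z^1(G,\C_{e^z})$ and
the subspace $\C z$ of $z^\perp$ both have dimension $1$ if $z\ne0$,
and dimension $0$ if $z=0$. Subtracting gives the formula in the
theorem, and with it the isomorphism of germs.

Finally, the differential of $\exp$ at $0$ is the identity of $H$. For
$k\le b_1(G)$, the variety $\R_k(G)$ is a cone containing $0$, hence is
its own tangent cone. Thus $TC_1(\V_k(G))=\R_k(G)$. \qed

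\subsection{The completed Alexander invariant}
In \cite{DPS}, the next statement is the main step towards
Theorem~\ref{thm=A}. Here it is a by-product. Let $S=\Sym(X)$, and let
$\delta_i\colon S\otimes\bigwedge^iX\to S\otimes\bigwedge^{i-1}X$ be the
Koszul differentials. The Alexander invariant and its infinitesimal
version are
\[
B=(G'/G'')\otimes\C,\qquad
B_\h=\big(S\otimes{\textstyle\bigwedge^2}X\big)\big/
\big(\im\delta_3+S\otimes Y\big).
\]
They are modules over $\C G_{\ab}$ and $S$. The maps $\eta$ and
$\lambda$ identify the completions of these two rings at their
augmentation ideals with $\C[[X]]$.

\begin{corollary}
\label{cor=alex}
If $G$ is $1$-formal, the completions $\widehat B$ and $\widehat{B_\h}$
are isomorphic as filtered $\C[[X]]$-modules.
\end{corollary}

\begin{proof}
The kernel of the multiplication map
$\C G_{\ab}\otimes_{\C G}I\to\C G_{\ab}$ is
$H_1(G,\C G_{\ab})=H_1(G',\C)=B$; this is Crowell's sequence \cite{Cr}.
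The kernel of the multiplication map $S\otimes_UJ\to S$ is
$\ker\delta_1/\delta_2(S\otimes Y)$, which is isomorphic to $B_\h$ by
exactness of the Koszul complex. Completion is exact on finitely
generated modules over a Noetherian ring. Thus $\widehat B$ and
$\widehat{B_\h}$ are the kernels of $\widehat P\to\C[[X]]$ and
$\widehat Q\to\C[[X]]$.

The isomorphisms \eqref{eq=key} are all induced by $\psi$, so they are
compatible with one another and with the multiplication maps to
$\OO/\m^n$. Their limit identifies the two kernels. Being
$\C[[X]]$-linear, this identification respects the adic filtrations.
\end{proof}

With $\OO$ replaced by $\Bbbk[[X]]$, the same proof gives the corollary
over any field $\Bbbk$ of characteristic $0$.

\section{Maps onto curves and position obstructions}
\label{sec=pos}

In this section, we deduce Theorem~\ref{thm=B}. Let $M$ be a connected
quasi-compact K\"ahler manifold, and $G=\pi_1(M)$. Cup products of
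classes in $H$ may be computed on $M$, since $H^2(G,\C)$ injects into
$H^2(M,\C)$.

\subsection{Admissible maps}
A holomorphic surjection $f\colon M\to C$ onto a smooth connected
algebraic curve is \emph{admissible} if it extends to a holomorphic map
with connected fibers between normal crossing compactifications. We
quote two results.

\begin{theorem}[Arapura {\cite[Proposition V.1.7]{A}}]
\label{thm=arapura}
Each positive-dimensional irreducible component $\V^\alpha$ of
$\V_1(G)$ through $1$ equals $f_\alpha^*\T_{\pi_1(C_\alpha)}$ for some
admissible map $f_\alpha\colon M\to C_\alpha$ with $\chi(C_\alpha)<0$.
\end{theorem}

\begin{theorem}[Schreier, Greenberg; see \cite{Gr}]
\label{thm=normal}
If $C$ is a smooth connected curve with $\chi(C)<0$, then every
non-trivial, finitely generated normal subgroup of $\pi_1(C)$ has
finite index.
\end{theorem}

We also use a standard consequence of the theorems of Sard and
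Ehresmann. Over the complement $C^\circ$ of a finite subset of $C$, an
admissible map restricts to a locally trivial fibration
$M^\circ\to C^\circ$. Its fiber $F$ is the complement of a normal
crossing divisor in a compact connected manifold, so $F$ is connected
and $\pi_1(F)$ is finitely generated.

\begin{lemma}
\label{lem=N}
If $f\colon M\to C$ is admissible, then $f_\sharp\colon G\to\pi_1(C)$ is
onto, and $f^*H^1(C,\C)=\{z\in H\mid z(N)=0\}$ for some finitely
generated normal subgroup $N$ of $G$.
\end{lemma}

\begin{proof}
The maps $\pi_1(M^\circ)\to G$ and
$\pi_1(M^\circ)\to\pi_1(C^\circ)\to\pi_1(C)$ are all onto. Hence
$f_\sharp$ is onto, and the image $N$ of $\pi_1(F)$ is normal in $G$.
Classes pulled back from $C$ vanish on $N$.

Conversely, if $z(N)=0$, then $z|_{M^\circ}=f^*\zeta$ for some
$\zeta\in H^1(C^\circ,\C)$. Given $c\in C\setminus C^\circ$, choose a
small holomorphic disc in $M$ meeting $f^{-1}(c)$ exactly at its
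center. Its boundary is null-homotopic in $M$, and maps to a positive
multiple of a small loop around $c$. So $\zeta$ vanishes on that loop.
Therefore $\zeta$ extends to $C$, and $z=f^*\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm=B}}
If $\dim\V^\alpha>0$, take $f_\alpha$ as in Theorem~\ref{thm=arapura}
and $N_\alpha$ as in Lemma~\ref{lem=N}. Then $f_\alpha^*$ maps
$H^1(C_\alpha,\C)$ isomorphically onto $\TT^\alpha$. In all cases,
$\V^\alpha=\exp\TT^\alpha$ is a subtorus of $\T_G$.

\smallskip
Part \eqref{b1}. If $f_\alpha^*$ vanishes on $H^2(C_\alpha,\C)$, then
$\TT^\alpha$ is $0$-isotropic, of dimension $b_1(C_\alpha)\ge2$.
Otherwise $C_\alpha$ is compact of genus at least $2$, and $\TT^\alpha$
is $1$-isotropic, of dimension at least $4$.

\smallskip
Part \eqref{b2}. We adapt an argument used for surface bundles by
Johnson \cite{J} and Salter \cite[Lemma~3.4]{Sa}. We may assume both
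spaces are non-zero. The subgroup $(f_\beta)_\sharp(N_\alpha)$ of
$\pi_1(C_\beta)$ is finitely generated and normal. If it were trivial,
Lemma~\ref{lem=N} would give $\TT^\beta\subseteq\TT^\alpha$, and so
$\V^\beta\subseteq\V^\alpha$, which is impossible. By
Theorem~\ref{thm=normal}, it has finite index. If
$f_\beta^*\zeta\in\TT^\alpha$, then $\zeta$ vanishes on this subgroup,
so $\zeta=0$.

\smallskip
Part \eqref{b3}. By Theorem~\ref{thm=A}, the cones $\R_1(G)$ and
$\bigcup_\alpha\TT^\alpha$ agree near $0$, hence are equal. No
$\TT^\alpha$ contains another, since no $\V^\alpha$ does.

\smallskip
Part \eqref{b4}. We have $0\in\R_k(G)\subseteq\R_1(G)$. Let
$0\ne z\in\TT^\alpha$. Each $u\in z^\perp$ lies in $\R_1(G)$, because
either $u\in\C z$ or $z\in u^\perp\setminus\C u$. So the linear space
$z^\perp$ lies in one component of $\R_1(G)$. That component contains
$z$, hence is $\TT^\alpha$, by \eqref{b2} and \eqref{b3}. Now
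\eqref{b1} gives $\dim z^\perp=\dim\TT^\alpha-p(\alpha)$, and
$z\in\R_k(G)$ exactly when this number exceeds $k$.

\smallskip
Part \eqref{b5}. A surjection onto a non-abelian free group gives a
$0$-isotropic plane in $H$, and such a plane lies in $\R_1(G)$.
Conversely, if $\R_1(G)$ has a non-zero element, then some $\TT^\alpha$
is non-zero, by \eqref{b3}. So $G$ maps onto $\pi_1(C_\alpha)$, which
maps onto a free group of rank $2$ because $\chi(C_\alpha)<0$. \qed

\end{document}
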